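\documentclass{amsart}
\usepackage{amssymb}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cF{\mathcal{F}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cW{\mathcal{W}}
\newcommand\tL{\widetilde L}
\newcommand\hL{\widehat L}
\newcommand\dl{^{\vee}}
\newcommand\wt{\langle\theta\rangle}
\newcommand\Sky{\mathbf{Sky}}
\newcommand\DR{\mathbf{DR}}
\newcommand\Four{\mathbf{Four}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ori}{or}

\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Pp}[Th]{Proposition}
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Co}[Th]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\begin{document}

\title{Floer cohomology and Fourier transform at arbitrary volume}
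\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the Fukaya category of Lagrangian multisections in a symplectic family of tori with the category of their Fourier transforms. The base is compact of any dimension, and the symplectic form is prescribed. Both categories come, by change of scalars, from one dg-category over a ring of convergent series. If the base has virtually nilpotent fundamental group and the local systems are quasi-unitary, then Floer cohomology with its product agrees with Dolbeault cohomology at every volume. This extends a theorem of Arinkin and Polishchuk for the circle. The agreement fails for every other base whose fundamental group has no non-abelian free subgroups.
\end{abstract}

\maketitle

\section*{Introduction}

Let $M\to B$ be a family of Lagrangian tori with a Lagrangian section. In \cite{AP}, D.~Arinkin and A.~Polishchuk turn a Lagrangian multisection of $M$ carrying a local system into a holomorphic vector bundle on the dual family $M\dl$ (see also \cite{LYZ}). When $B$ is a circle and the local system is quasi-unitary, they prove that the Floer complex of the zero section and the multisection computes the cohomology of this bundle \cite[Theorem 1.3]{AP}. Their statement is over $\C$: a strip of area $A$ has weight $e^{-2\pi A}$. They leave the case $\dim B>1$ open.

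Much is now known if the weight is replaced by a formal symbol $T^A$ and $M\dl$ by a rigid analytic space. M.~Kontsevich and Y.~Soibelman \cite{KS} treat multisections by means of gradient trees. M.~Abouzaid \cite{Ab} embeds the Fukaya category into the derived category of the rigid analytic mirror when $B$ is compact and $\pi_2(B)=0$. Over $\C$, the closest results concern elliptic curves \cite{PZ}, \cite{Po} and affine Lagrangian submanifolds of flat tori \cite{Fu}. For a closed $1$-form on a compact manifold, D.~Burghelea and S.~Haller \cite{BH} compare the Morse--Novikov and de Rham complexes of large multiples of the form, under a growth hypothesis. Other aspects of the transform are studied in \cite{CS} and, over solvmanifolds, in \cite{CGKM}.

A formal or large volume statement says nothing about a given symplectic form, and it is a given form that we consider here. For every compact $B$ we construct a dg-category over the ring of Novikov series converging absolutely at $T=e^{-2\pi}$. Its morphism complexes are perfect. Its formal fiber is the Fukaya $A_\infty$-category of multisections, and its fiber at $T=e^{-2\pi}$ is the Dolbeault dg-category of their Fourier transforms. The theorem of \cite{AP} thus becomes the assertion that cohomology does not jump at $T=e^{-2\pi}$. We prove this assertion in all dimensions when the tangent local system $T_B$ is quasi-unitary too. We also show that it is false in general as soon as $\dim B\ge3$, and that the condition on $T_B$ is necessary if $\pi_1(B)$ has no non-abelian free subgroups.

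Two things are not proved. We do not know whether the condition is necessary for the remaining bases. Also, higher products are shown to converge only after an $A_\infty$-quasi-isomorphism; we do not estimate the numbers of polygons for a given almost complex structure.

Several ideas are borrowed. Forms with Novikov coefficients are used in \cite{KS}, and our support condition is close to that of \cite{HM}. Polygons with a side on a fiber come from the family Floer theory of Fukaya and Abouzaid. Wave front sets are used to multiply currents in Morse theory in \cite{DaR}. Approximation by operators of finite rank is modeled on the proofs of finiteness theorems in complex geometry, such as \cite{KV}.

\subsection{Organization}

The theorems are stated in Section 1. In Section 2 we build the convergent dg-category and compute its fibers. Section 3 relates it to holomorphic polygons. Section 4 treats quasi-unitary bases, and Section 5 contains the counterexamples.

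\subsection{Notation}

Local systems are complex and of finite rank. A local system is \emph{quasi-unitary} if all eigenvalues of all its monodromy operators have absolute value $1$. We write $d$ for the de Rham differential with coefficients in a local system. Morphisms are composed from left to right.

Let $\Lambda$ be the field of series $\sum a_jT^{r_j}$ with $a_j\in\C$, $r_j\in\R$, $r_j\to+\infty$. Set
\[
R:=\Bigl\{\sum a_jT^{r_j}\in\Lambda\ :\ \sum|a_j|e^{-2\pi r_j}<\infty\Bigr\}.
\]
For $t\ge1$, we denote by $\C_t$ the field $\C$ made into an $R$-algebra by $T^r\mapsto e^{-2\pi tr}$.

Metrics and connections used to measure derivatives on a covering of a compact manifold are pulled back from that manifold. We write $|\alpha|_m$ for the sum of the pointwise norms of the derivatives of $\alpha$ of order at most $m$.

\section{Main results}

\subsection{}

Throughout, $B$ is a compact connected manifold of dimension $n$ without boundary, and $p:M\to B$ is a symplectic family of tori in the sense of \cite{AP}. Thus $M=T\dl_B/\Gamma$ for a Lagrangian lattice $\Gamma$, and $T_B$ has a flat symmetric connection. Set $\theta:=\sum\xi_k\,dx_k$ on $T\dl_B$ and $\wt:=(1+|\theta|^2)^{1/2}$. Our signs are such that $\omega=d\theta$, and $\theta$ plays the role of $-\tau$ in \cite{AP}. Let $M\dl_t$ be the mirror dual of $(M,t\omega)$, and $M\dl:=M\dl_1$.

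An object $c=(L,i,\cL)$ of $\Sky(M/B)$ consists of a finite covering $L\to B$, a Lagrangian immersion $i:L\to M$ over $B$, and a local system $\cL$ on $L$. The zero section with trivial local system is denoted by $0_M$. On the covering $\tL:=L\times_MT\dl_B$ of $L$, the form $\theta$ is closed and the function $|\theta|$ is proper. Let $\DR_t(c)$ be the complex of $\cL$-valued forms $s$ on $\tL$ such that $\wt^m|s|_m$ is bounded for all $m$, with differential $d+2\pi t\theta$. We omit $t$ when $t=1$.

For two objects set
\[
c_{01}:=(L_{01},\,i_1-i_0,\,\cL_{01}),\qquad L_{01}:=L_0\times_BL_1,\quad \cL_{01}:=\Hom(\cL_0,\cL_1).
\]
By \cite[Theorem 1.2]{AP}, $\DR_t(c_{01})$ is the Dolbeault complex of the bundle of homomorphisms from $\Four(c_0)$ to $\Four(c_1)$ on $M\dl_t$. The isomorphism sends $s$ to the fiberwise Fourier series with coefficients $s$, so it turns convolution into composition. We call the resulting dg-category the \emph{Dolbeault dg-category} of $M\dl_t$.

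A sequence $c_0,\dots,c_m$ is \emph{transversal} if the immersions are pairwise transversal and the finite sets $p(L_i\cap L_j)$, $i<j$, are pairwise disjoint. For $h\in C^\infty(L)$, set $c+dh:=(L,i+dh,\cL)$. Multiplication by $e^{-2\pi h}$ identifies $\Four(c)$ with $\Four(c+dh)$, and by Sard's theorem any sequence becomes transversal after such perturbations.

The \emph{Fukaya category} of a transversal sequence is the directed $A_\infty$-category over $\Lambda$ formed by the Floer complexes $CF(c_i,c_j)$, $i<j$. We allow any regular choice of almost complex structures. The generators of $CF(c_i,c_j)$ sit at the zeros $x$ of $\theta$ on $\tL_{ij}$, and the degree $|x|$ is the Morse index. Signs are taken with background class $p^*w_2(B)$, for which multisections and fibers have canonical relative Pin structures.

A connected component $N\subset\tL_{ij}$ cuts out direct summands $CF_N$ and $\DR_{t,N}$ of the two complexes.

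\subsection{}

Our first result needs no hypothesis on the base or on the local systems.

\begin{Th}\label{ThModel}
There is a dg-category $\cC_R$ over $R$, with the same objects as $\Sky(M/B)$, such that:

(i) every morphism complex is homotopy equivalent to a bounded complex of finitely generated projective $R$-modules;

(ii) for every $t\ge1$, $\cC_R\otimes_R\C_t$ is quasi-isomorphic to the Dolbeault dg-category of $M\dl_t$;

(iii) the Fukaya category of every transversal sequence is $A_\infty$-quasi-isomorphic to the corresponding directed subcategory of $\cC_R\otimes_R\Lambda$.
\end{Th}

\begin{Co}\label{CoIneq}
Let $c_0,c_1$ be transversal. For all $k$ and all $t\ge1$,
\[
\dim_\C\Ext^k_{M\dl_t}(\Four(c_0),\Four(c_1))\ \ge\ \dim_\Lambda HF^k(c_0,c_1),
\]
with equality for all but finitely many $t$. Both sides are finite sums over the components $N\subset\tL_{01}$, and the same assertions hold for each $N$.
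\end{Co}

\subsection{}

We call a component $N$ \emph{exact} if $\theta|_N=df_N$ for some function $f_N$. A strip from $x\in N$ to $y\in N$ then has area $f_N(y)-f_N(x)$, so there are finitely many rigid strips. Giving them the weights $e^{-2\pi\,\mathrm{area}}$, we get a finite-dimensional complex $\cF_N$ over $\C$. The map $x\mapsto e^{2\pi f_N(x)}T^{f_N(x)}x$ identifies $\cF_N\otimes\Lambda$ with $CF_N$.

\begin{Th}\label{ThExact}
Let $c_0,c_1,c_2$ be a transversal sequence.

(i) For every exact component $N\subset\tL_{01}$, the complex $\cF_N$ is quasi-isomorphic to $\DR_N$.

(ii) Let $N\subset\tL_{01}$, $N'\subset\tL_{12}$, $N''\subset\tL_{02}$ be exact components, and let $a\in H(\cF_N)$, $a'\in H(\cF_{N'})$. The $N''$-component of the Floer product of $a$ and $a'$, which lies in $H(\cF_{N''})\otimes\Lambda$, converges absolutely for $0<T<1$. Its value at $T=e^{-2\pi}$ is the $N''$-component of the Yoneda product.
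\end{Th}

Denote by $\cF(c_0,c_1)$ the sum of the $\cF_N$ over all exact components. Here is the higher-dimensional form of \cite[Theorem 1.3]{AP}.

\begin{Th}\label{ThQU}
Suppose $T_B$ is quasi-unitary. Let $c_0,\dots,c_m$ be a transversal sequence with quasi-unitary local systems.

(i) If $N$ is not exact, both $CF_N$ and $\DR_N$ are acyclic. Consequently $CF(c_i,c_j)$ is quasi-isomorphic to $\cF(c_i,c_j)\otimes\Lambda$, and $\cF(c_i,c_j)$ is quasi-isomorphic to the Dolbeault complex $\DR(c_{ij})$.

(ii) The Fukaya category of the sequence has a minimal model on the spaces $H(\cF(c_i,c_j))\otimes\Lambda$ with all structure constants in $R$. Setting $T=e^{-2\pi}$ gives a minimal model of the directed Dolbeault dg-category of the bundles $\Four(c_i)$.

(iii) For every object $c$ there is $h$ such that $c+dh$ meets $0_M$ transversally and only on exact components. For this object, $\cF(0_M,c+dh)$ is the whole Floer complex over $\C$.
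\end{Th}

\begin{Rem}
By \cite[Theorem A]{FGH} (see Section \ref{SecNil}, and also \cite{Fr}), $T_B$ is quasi-unitary if and only if $\pi_1(B)$ is virtually nilpotent. This always holds for $n\le2$, since a closed affine surface is a torus or a Klein bottle. In particular, Theorem \ref{ThQU} covers non-K\"ahler mirrors such as Kodaira surfaces.
\end{Rem}

\subsection{}

The hypothesis on $T_B$ cannot be dropped.

\begin{Th}\label{ThSharp}
(i) For every $n\ge3$ there are a family $M\to B$ and a Lagrangian section $c$ with trivial local system such that $c$ is disjoint from $0_M$, but $H^1(M\dl,\Four(c))\ne0$.

(ii) Let $M\to B$ be any family such that $T_B$ is not quasi-unitary and $\pi_1(B)$ has no non-abelian free subgroups. Then there is an object $c$ transversal to $0_M$, with unitary local system of rank one, such that
\[
\dim_\C H^1(M\dl,\Four(c))>\dim_\Lambda HF^1(0_M,c).
\]
\end{Th}

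\section{Convergent de Rham complexes}

\subsection{The space of primitives}

Fix $c=(L,i,\cL)$. Let $\hL$ be the space of germs of real primitives of $\theta$ on $\tL$. It is a covering of $\tL$ with deck group $\R$, taken discrete. The value of a germ is a function $f:\hL\to\R$ with $df=\theta$. Let $T^r$ be the deck transformation that raises $f$ by $r$; it acts on forms by push-forward.

A closed subset of $\hL$ is \emph{admissible} if it meets every set $\{f\le a\}$ in a compact set. Let $\cC(c)$ be the de Rham complex of smooth $\cL$-valued forms on $\hL$ with admissible support. It is a complex of $\Lambda$-vector spaces.

Addition of germs is a covering map $\hL_{01}\times_{L_1}\hL_{12}\to\hL_{02}$. For $\alpha\in\cC(c_{01})$ and $\beta\in\cC(c_{12})$, define $\alpha\cdot\beta$ by summing $\mathrm{pr}_1^*\alpha\wedge\mathrm{pr}_2^*\beta$ over its fibers. Since $f$ is additive, the sum is locally finite and has admissible support. We obtain a dg-category $\cC$ over $\Lambda$.

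Let $\cC_R(c)$ consist of all $\alpha\in\cC(c)$ such that
\begin{equation}\label{norm}
\|\alpha\|_{t,m}:=\int_{\hL}e^{-2\pi tf}\wt^m|\alpha|_m<\infty
\end{equation}
for $t=1$ and all $m$. As $f$ is bounded below on the support, (\ref{norm}) then holds for all $t\ge1$. Let $\sigma_t\alpha$ be the sum of $e^{-2\pi tf}\alpha$ over the fibers of $\hL\to\tL$.

\begin{Lm}
The complexes $\cC_R(c_{01})$ form an $R$-linear dg-subcategory $\cC_R\subset\cC$. The maps $\sigma_t$ define a dg-functor from $\cC_R\otimes_R\C_t$ to the Dolbeault dg-category of $M\dl_t$.
\end{Lm}

\begin{proof}
We have $\|T^r\alpha\|_{t,m}=e^{-2\pi tr}\|\alpha\|_{t,m}$, so $R$ acts. Locally on $L$, the forms $\theta$ on different sheets differ by constant covectors. Hence $|\theta|_m\le C_m\wt$. Applying the Sobolev inequality on each sheet over a small ball of $B$, we get
\[
\sup_{b\in B}\ \sum_{z\in\hL\text{ over }b}\bigl(e^{-2\pi tf}\wt^m|\alpha|_m\bigr)(z)\le C\|\alpha\|_{t,m+n+1},
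\]
and the sums converge uniformly. Conversely, the left side bounds a positive multiple of $\|\alpha\|_{t,m}$. By the Leibniz rule and the inequality $\langle\theta+\theta'\rangle\le2\wt\langle\theta'\rangle$, the left side is submultiplicative up to a constant. So $\cC_R$ is closed under products, $\sigma_t\alpha$ is rapidly decreasing, and $\sigma_t$ takes products to convolutions. Finally, $(d+2\pi t\theta)e^{-2\pi tf}=e^{-2\pi tf}d$.
\end{proof}

We shall view $s\in\DR_t(c)$ as the form $e^{2\pi tf}s$ on $\hL$. Then the differential becomes $d$, and $\sigma_t$ becomes $\sum_re^{2\pi tr}T^r$. The topology of $\DR_t(c)$ is given by the norms (\ref{norm}), where the integrand now descends to $\tL$ and is integrated over $\tL$. This follows from the Sobolev inequality and the integrability of $\wt^{-n-1}$ on $\tL$.

Replacing $c$ by $c+dh$ adds the bounded function $h$ to $f$ and does not change the three complexes of forms on $\hL$. So in the rest of this section we assume that the zeros of $\theta$ are non-degenerate. There are finitely many of them on $\tL$.

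\subsection{Approximate trajectories}

Let $\phi_r$ be the flow of the vector field $\wt^{-1}\mathrm{grad}f$ on $\hL$. This field has length at most $1$, and all its derivatives are bounded. Given $0<\delta\le1$, call a pair $(z',z)$ a \emph{step} if $\dist(z,\phi_1z')<\delta$. A \emph{chain} is a sequence $z_0,\dots,z_j$ in which consecutive points form steps.

\begin{Lm}\label{LmStep}
If $\delta$ is small, there are $\kappa,C>0$ such that
\begin{align}
f(z)-f(z')&\ge\kappa\langle\theta(z')\rangle-C&&\text{for every step,}\label{step}\\
f(z_j)-f(z_0)&\ge\kappa\dist(z_0,z_j)-C&&\text{for every chain.}\label{chain}
\end{align}
\end{Lm}

\begin{proof}
The speed of the flow is $|\theta|/\wt$, and $|\nabla\theta|\le C_1\wt$. So $|\theta|$ changes by a bounded factor in unit time, and $\wt$ changes by a bounded factor over a bounded distance. Hence there are $A_1,A_2>0$, independent of $\delta$, such that every step satisfies
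\begin{equation}\label{gain}
f(z)-f(z')\ge\bigl(A_1|\theta|^2/\wt-A_2\delta\wt\bigr)(z').
\end{equation}
This gives (\ref{step}).

Let $U_r$ be the $r$-neighborhood of the critical set of $f$. There is $A\ge1$ such that a step starting within $r\ge\delta$ of a critical point ends within $Ar$ of it. Fix $s$ so that the balls of radius $As$ around critical points are disjoint. By (\ref{gain}), there is $\eta>0$ such that, for all small $\delta$, steps starting outside $U_s$ raise $f$ by at least $\eta$. Choose $s'<s$ so that $f$ varies by at most $\eta/2$ on each ball of radius $As'$ around a critical point. Finally take $\delta<s'$ so small that all steps starting outside $U_{s'}$ raise $f$.

Suppose that $l$ steps of a chain start outside $U_s$. The other steps form at most $l+1$ runs, each staying within $As$ of one critical point. In a run, consider the part from the first to the last step that starts in $U_{s'}$. It lowers $f$ by at most $\eta/2$, and the remaining steps raise $f$. Thus $f(z_j)-f(z_0)\ge(l-1)\eta/2$. On the other hand, $\dist(z_0,z_j)\le2l+2As(l+1)$.
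\end{proof}

\subsection{Reduction to finite rank}

Consider the complexes $\cC_R(c)$, $\cC(c)$ and $\DR_t(c)$, $t\ge1$, over $R$, $\Lambda$ and $\C_t$. A \emph{compatible} operator, or functional, is one that is given on each of them, is linear over the respective ring, and commutes with the inclusion and with the maps $\sigma_t$.

\begin{Pp}\label{PpRank}
There is a compatible operator $K$ of degree $-1$ such that $E:=1-dK-Kd$ is a finite sum
\[
E\alpha=\sum_\nu\lambda_\nu(\alpha)e_\nu .
\]
Here the $\lambda_\nu$ are compatible functionals, and the $e_\nu$ are (the images of) homogeneous elements of $\cC_R(c)$.
\end{Pp}

\begin{proof}
\emph{Step 1: smoothing.} Choose vector fields $X_j$ spanning $T_B$, and let $g_u$ be the time-one flow of $\sum u_jX_j$. Let $\rho$ be the average of $g_u^*$ with respect to a smooth probability density supported near $u=0$. The maps $u\mapsto g_u(b)$ are submersions there, so $\rho$ has a smooth kernel. Lift the flows to $\hL$, and take the support so small that they move points by less than $\delta/2$.

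Set $P:=\rho\,\phi_{-1}^*$. Cartan's formula, applied first to $\phi$ and then to the $g_u$, gives $1-P=dK_0+K_0d$. The operator $K_0$ is an integral, over a compact set of parameters, of contractions with vector fields followed by push-forwards along diffeomorphisms. All these fields and diffeomorphisms have bounded derivatives. The diffeomorphisms move points by a bounded distance and, by (\ref{step}), lower $f$ by at most a constant. So $K_0$ preserves admissibility and is bounded in all the norms (\ref{norm}). It commutes with the $T^r$, hence is compatible.

\emph{Step 2: approximation.} For a kernel $Q(z,z')$ invariant under the deck group, set
\[
\|Q\|_t:=\sup_{z'}\int e^{-2\pi t(f(z)-f(z'))}|Q(z,z')|\,dz.
\]
This norm is submultiplicative. It bounds the operator norm for $\|\cdot\|_{t,0}$, both on $\cC_R(c)$ and on $\DR_t(c)$.

The kernel of $P$ has bounded derivatives and is supported in the open set of steps. By (\ref{step}), its part where $|\theta(z')|$ is large has small norm. The rest has compact support modulo the deck group. Cut it into pieces supported in products of two small balls, each product consisting of steps. Approximate each piece uniformly by a finite sum of products of smooth forms supported in these balls. We obtain $P=\Pi+Q$, where $\|Q\|_1\le1/2$ and
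\begin{equation}\label{Pi}
\Pi\alpha=\sum_l(\alpha,\beta_l)\,\gamma_l,\qquad(\alpha,\beta):=\sum_{r\in\R}T^r\int\alpha\wedge T^r\beta .
\end{equation}
The sum over $l$ is finite. The forms $\beta_l,\gamma_l$ have compact support in one connected component of $\hL$, and $\beta_l$ has values in $\cL\dl$ twisted by orientations. On $\DR_t(c)$ the functional $(\alpha,\beta)$ is $\int\alpha\wedge\beta$; with this definition it is compatible.

\emph{Step 3: inversion.} The kernel of $Q$ has bounded derivatives and is supported on steps. So (\ref{step}) gives $\|Q\alpha\|_{t,m}\le C_{t,m}\|\alpha\|_{t,0}$ for all $m$. By (\ref{chain}), the kernel of $Q^j$ is supported where $f(z)-f(z')\ge-C$, with $C$ independent of $j$. Therefore
\[
\|Q^j\|_t\le e^{2\pi(t-1)C}\,2^{-j},
\]
and $G:=\sum_{j\ge0}Q^j$ converges in all the norms.

Again by (\ref{chain}), the endpoints of all chains starting in an admissible set lie in an admissible set. So $G$ acts on $\cC_R(c)$ and on $\DR_t(c)$. Any element of $\cC(c)$ is a sum of compactly supported forms on whose supports $\min f\to\infty$. Since $G$ lowers $f$ by at most $C$, it acts on $\cC(c)$ too. Thus $G=(1-Q)^{-1}$ is compatible.

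As $P$ commutes with $d$, we have $dG-Gd=-G(d\Pi-\Pi d)G$. For $K:=GK_0$ this gives
\begin{equation}\label{E}
E=G\Pi+G(d\Pi-\Pi d)GK_0,
\end{equation}
which has the required form.
\end{proof}

All the operators above preserve the connected components of $\hL$, and $E$ vanishes over all but finitely many components of $\tL$. Hence each of the three complexes is the sum of a contractible complex and of finitely many summands indexed by components $N\subset\tL$.

\subsection{Proof of Theorem \ref{ThModel}(i),(ii)}\label{SecBase}

Let $V$ be the graded free $R$-module with one generator for each $e_\nu$. Write $E=e\lambda$ with $\lambda:\cC_R(c)\to V$ and $e:V\to\cC_R(c)$. Since $E$ commutes with $d$, the operator $\lambda de$ is a differential on $V$. In degree $k$ set
\[
\lambda':=\lambda E^k,\qquad e':=E^{n-k}e .
\]
These are chain maps, and $e'\lambda'=E^{n+1}$ is homotopic to the identity. A homotopy retract of a finite free complex is homotopy equivalent to a finite complex of finitely generated projective modules \cite{Ran}. This proves (i).

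Let $(\Bbbk,Y)$ be $(\Lambda,\cC(c))$ or $(\C_t,\DR_t(c))$. By compatibility, the same formulas give chain maps
\[
Y\xrightarrow{\ \lambda'\ }V\otimes_R\Bbbk\xrightarrow{\ e'\otimes1\ }\cC_R(c)\otimes_R\Bbbk .
\]
Composing with the natural map $\cC_R(c)\otimes_R\Bbbk\to Y$ in either order gives $E^{n+1}$. So the natural map is a homotopy equivalence. This proves (ii), and shows that $\cC_R\otimes_R\Lambda\to\cC$ is a quasi-isomorphism. The argument applies to each component $N$ separately.\qed

\section{Polygons with a side on a fiber}

\subsection{Moduli spaces}

Fix a transversal sequence. For each increasing sequence $I$ of at least two indices we consider two kinds of pseudoholomorphic polygons. To lighten notation, write $I=(0,\dots,k)$.

An \emph{ordinary polygon} is a map to $M$ from the upper half-plane with boundary punctures $s_1<\dots<s_k$, taken up to translations and dilations. Its sides, from left to right, come with lifts to $L_0,\dots,L_k$. These polygons define the operations $\mu_k$ of the Fukaya category.

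A \emph{fibered polygon} is a map from $\R\times[0,1]$ with $k$ punctures on the lower edge, taken up to translations. The lower edge is as before. The upper edge is mapped to a fiber $p^{-1}(b)$, where $b$ is arbitrary. Its two ends are intersection points of the fiber with $L_0$ and $L_k$; these have degree $0$ and trivial orientation lines. The almost complex structures depend on the point of the domain and are chosen consistently with breaking.

Let $\widetilde B$ be the universal cover of $B$. Every polygon lifts to $T\dl_{\widetilde B}$, where its sides on $L_j$ lie on graphs of differentials $dF_j$. Prescribe critical points $x_j\in\hL_{j-1,j}$ over the inputs, and normalize the $F_j$ so that $x_j$ is the germ of $F_j-F_{j-1}$. Then the germ of $F_k-F_0$ is well defined. For an ordinary polygon, its germ at the output is a critical point $y\in\hL_{0k}$. For a fibered polygon $u$, its germ at the base point of the fiber is a point $\ev(u)\in\hL_{0k}$. By Stokes' formula the areas are, respectively,
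\begin{equation}\label{area}
f(y)-\sum f(x_j),\qquad f(\ev(u))-\sum f(x_j).
\end{equation}
Denote the compactified moduli spaces by $\cM(x_1,\dots,x_k;y)$ and $\cW(x_1,\dots,x_k)$. The second has expected dimension $n+k-1-\sum|x_j|$.

We regard $CF(c_i,c_j)$ as the space of sections of $\cL_{ij}$, twisted by the orientation lines, over admissible sets of critical points in $\hL_{ij}$. By (\ref{area}), the $\mu_k$ are then counts without area weights.

Spheres and discs lift to an exact situation, so they have zero area. The same is true of strips between a fiber and $L_j$, since a graph meets a cotangent fiber once. On a finite cover of $B$ each $L_j$ becomes a union of sections, so self-intersections play no role. Hence the transversality, compactness and orientation theory of \cite[Part II]{Se} applies below any area bound. In particular, $f\circ\ev$ is proper and bounded below on $\cW(x_1,\dots,x_k)$. The faces of codimension one are
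\begin{equation}\label{faces}
\begin{gathered}
\cM(x_{i+1},\dots,x_j;y)\times\cW(x_1,\dots,x_i,y,x_{j+1},\dots,x_k),\\
\cW(x_1,\dots,x_i)\times_{L_i}\cW(x_{i+1},\dots,x_k).
\end{gathered}
\end{equation}

We also use the smooth gluing theorem (\cite{FOOO}, \cite[Theorem 6.12]{La}; see \cite[Theorem 8.5]{PoS}): \emph{if all strata of a compactified moduli space are regular, it is a smooth manifold with corners, with the inverse neck lengths as normal coordinates, and evaluation maps are smooth.} Here it is applied with $b$ as a smooth finite-dimensional parameter of the equation. Indeed, near a given $b$, a family of diffeomorphisms of $M$ that depends on the point of the domain and is constant along the necks makes the boundary conditions independent of $b$.

\subsection{Transversality}

A constant fibered polygon must have $k=1$, since there are no triple intersections. So the constant ones are the triangles at the points $x\in L_i\cap L_j$.

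\begin{Lm}\label{LmConst}
For any almost complex structure, the constant triangle is a regular point of $\cW(x)$. The differential of $\ev$ maps the tangent space isomorphically onto a maximal positive subspace for the Hessian of $f$ at $x$.
\end{Lm}

\begin{proof}
An element of the kernel of the linearized problem is a vector $v\in T_bB$ together with a holomorphic triangle in $T_xM$. The sides of the triangle lie on $T_xL_i$, $T_xL_j$ and the affine fiber over $v$. As in (\ref{area}), its area is $\frac12\mathrm{Hess}f(v,v)$. If $v=0$, the triangle is therefore zero. If $v\ne0$, it is not constant, so its area is positive. Thus the kernel maps injectively onto a positive subspace, and its dimension is at most $n-|x|$. This number is the index, so the cokernel vanishes.
\end{proof}

Let $\cW_I^\circ$ be the space of unbroken fibered polygons with labels $I$, without chosen germs at the inputs. Write $I\le I'$ if $\max I\le\min I'$.

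\begin{Lm}\label{LmTrans}
The almost complex structures for fibered polygons can be chosen so that all $\cW_I^\circ$ are regular and, whenever $I_1\le\dots\le I_l$, the map $\prod\cW^\circ_{I_a}\to B^l$ is transversal to the diagonal.
\end{Lm}

\begin{proof}
At a non-constant polygon, domain-dependent variations of the almost complex structure make the linearization surjective with $b$ fixed. So the universal moduli space is submersive over $B$ there. Variations for different $I$ are independent.

First choose the data for all two-element sets $I$ simultaneously. At any point of a fiber product at most one factor is constant, because the sets $p(L_i\cap L_j)$ are disjoint. That factor is regular by Lemma \ref{LmConst}, so the Sard--Smale theorem applies. Then treat the larger sets one at a time, in order of size. They have no constant polygons. Hence $\cW_I^\circ\to B$ can be made transversal to the countably many fiber products already constructed.
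\end{proof}

\subsection{Currents}

Let $\Sigma_{ij}\subset T\dl_B$ consist of the zero section and of all sums $\xi_1+\dots+\xi_l\in T\dl_bB$ of the following kind: $I_1\le\dots\le I_l$ are contained in $\{i,\dots,j\}$, and $\xi_a$ annihilates the image of a tangent space of $\cW^\circ_{I_a}$ at a point over $b$. By Lemma \ref{LmTrans}, such a sum vanishes only if all its terms do. Hence $\Sigma_{ij}+\Sigma_{jk}\subset\Sigma_{ik}$, and $\Sigma_{ij}$ meets $-\Sigma_{jk}$ only in the zero section.

Let $\cD(c_i,c_j)$ be the complex of $\cL_{ij}$-valued currents on $\hL_{ij}$ with admissible support and with wave front set in the pull-back of $\Sigma_{ij}$. Currents whose wave front sets contain no opposite covectors can be multiplied, and the wave front set of the product lies in the sum of the two sets, zero covectors being allowed \cite[Theorem 8.2.10]{Ho}. So the product of $\cC$ extends to a directed dg-category $\cD$.

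Take generators $a_j$ of the Floer complexes at the points $x_j$. They extend to flat sections along the lifted sides of a polygon. Their composite is a flat section of $\ev^*\cL_{0k}$ on $\cW(x_1,\dots,x_k)$, and the orientation lines orient this space relative to $B$. Let $W_k(a_1,\dots,a_k)$ be the push-forward current under $\ev$. Its support is admissible and lies in $\{f\ge\sum f(x_j)\}$, so $W_k$ extends $\Lambda$-multilinearly.

The wave front set of such a push-forward consists of covectors annihilating the image of the tangent space of some stratum \cite[\S8.2]{Ho}. Up to factors $\cM$, a stratum is locally a transversal fiber product of spaces $\cW^\circ_{I_a}$. Its annihilator is the sum of the annihilators of the factors. Thus $W_k$ takes values in $\cD$.

\begin{Pp}
The maps $W_k$ form an $A_\infty$-functor from the Fukaya category to $\cD$.
\end{Pp}

\begin{proof}
We first fix signs. Let $\ell_x$ be the line of motions of a puncture, tensored with the dual orientation line of $x$. It has parity $|x|-1$. The moduli spaces are oriented by
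\[
\ori(\R_{\rm tr})\otimes\ori(\cW/B)=\ell_{x_1}\otimes\dots\otimes\ell_{x_k}
=\ori(\R_{\rm sh})\otimes\ori(\cM)\otimes\ell_y,
\]
where $\R_{\rm tr}$ translates the strip and $\R_{\rm sh}$ shrinks the half-plane. Outward normals are put first. Currents are normalized so that $d$ corresponds to boundary and the product to transversal fiber product.

Set $\epsilon_i:=\sum_{l\le i}(|x_l|-1)$. A face of the first type in (\ref{faces}) contributes only if $\dim\cM=0$. Its outward normal is $\R_{\rm sh}$. Moving this line past $\ell_{x_1},\dots,\ell_{x_i}$ and $\R_{\rm tr}$ gives the sign $(-1)^{\epsilon_i+1}$. On a face of the second type the outward normal translates the right factor. Moving it past the left factor, whose relative dimension has parity $\epsilon_i+1$, gives the same sign. Stokes' formula now reads
\begin{multline*}
dW_k(a_1,\dots,a_k)+\sum_{0\le i<j\le k}(-1)^{\epsilon_i}W_{k-j+i+1}(a_1,\dots,\mu_{j-i}(a_{i+1},\dots,a_j),\dots,a_k)\\
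+\sum_{0<i<k}(-1)^{\epsilon_i}W_i(a_1,\dots,a_i)\cdot W_{k-i}(a_{i+1},\dots,a_k)=0 .
\end{multline*}
This is the functor equation, if a dg-category is given the operations $\mu_1=-d$ and $\mu_2(\alpha,\beta)=(-1)^{|\alpha|}\alpha\cdot\beta$.
\end{proof}

\subsection{Proof of Theorem \ref{ThModel}(iii)}

By Section \ref{SecBase}, it remains to show that the maps
\begin{equation}\label{zigzag}
CF(c_i,c_j)\xrightarrow{\ W_1\ }\cD(c_i,c_j)\longleftarrow\cC(c_{ij})
\end{equation}
are quasi-isomorphisms. Drop the indices. For any of the three complexes $Y$, let $Y^{>a}$ be the subcomplex with supports in $\{f>a\}$. Both maps preserve these filtrations. We have $Y=\bigcup_aY^{>a}$ and $Y^{>a}=\varprojlim_{a'}Y^{>a}/Y^{>a'}$, with surjective transition maps. So it suffices to treat the quotients $Y^{>a}/Y^{>a+\varepsilon}$ for one $\varepsilon>0$ and all $a$.

Set $X:=\{a<f\le a+\varepsilon\}$. Currents with wave front set in $\Sigma$ form a fine resolution of $\cL$. Indeed, a pseudodifferential parametrix of $d$ does not enlarge wave front sets, which reduces their Poincar\'e lemma to the smooth one. For $Y=\cC$ or $\cD$, our quotient is the quotient of the compactly supported sections over $\{f>a\}$ by those over $\{f>a+\varepsilon\}$. So both compute $H^*_c(X,\cL)$. This settles the second map in (\ref{zigzag}).

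For a critical point $x\in X$, let $D_x$ be the part in $X$ of its descending manifold. There are finitely many critical points modulo the deck group. So, for $\varepsilon$ small and independent of $a$, the $D_x$ are open discs of dimension $|x|$, closed in $X$, lying in disjoint balls of a fixed radius around the points $x$. Let $D$ be their union.

The upward trajectory of a point of $X\setminus D$ reaches the level $a+\varepsilon$ at a non-critical point. This defines a continuous map from $X\setminus D$ to that level whose fibers are half-open intervals. These have no cohomology with compact support. Hence $H_c^*(X\setminus D,\cL)=0$, and
\[
H^*_c(X,\cL)=\bigoplus_{x\in X}H^*_c(D_x,\cL).
\]
The summand at $x$ is a copy of $\cL_x$ in degree $|x|$.

The area is a proper function on $\cW(x)$ that vanishes only at the constant triangle. After decreasing $\varepsilon$, the set $\ev(\cW(x))\cap X$ therefore lies in the ball around $x$. We have $f\le f(x)$ on $D_x$, while $f\circ\ev>f(x)$ on non-constant triangles. So only the constant triangle meets $D$. By Lemma \ref{LmConst} it does so transversally. Thus $W_1$ maps the Floer generators at $x$ isomorphically onto the summand at $x$.\qed

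\subsection{Proof of Corollary \ref{CoIneq}}

Replace $\cC_R(c_{01})$, or its summand over $N$, by a finite projective complex. It becomes free after localization at the kernel of $R\to\C_t$. The ranks of the differentials over $\C_t$ are at most their ranks over the fraction field of $R$, which is contained in $\Lambda$. This gives the inequality.

After inverting a suitable non-zero $g\in R$, the complex is homotopy equivalent to a free complex with zero differential. So equality holds whenever $g(e^{-2\pi t})\ne0$. This function is analytic for $t>1$, and its leading term shows that it is non-zero for large $t$. Hence it has finitely many zeros with $t\ge2$. Now apply this conclusion to $\omega/2$.\qed

\subsection{Proof of Theorem \ref{ThExact}}\label{SecExact}

The primitive $f_N$ defines a connected component $N_0\subset\hL_{01}$ isomorphic to $N$. The image of $\cF_N$ in $CF_N$ is the part supported on $N_0$. The maps (\ref{zigzag}) preserve connected components, so $\cF_N$ is quasi-isomorphic to the part $\cC(N_0)$ of $\cC(c_{01})$ supported on $N_0$. Define $\cC_R(N_0)$ similarly, and let $\cC_{R,N}$ be the whole summand over $N$.

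In (\ref{Pi}) we may translate $\beta_l$ and $\gamma_l$ simultaneously, so we may assume that those lying over $N$ are supported on $N_0$. By (\ref{E}), the corresponding $e_\nu$ then lie in $\cC_R(N_0)$, and the $\lambda_\nu$ take values in $\C$ on $\cC(N_0)$. The argument of Section \ref{SecBase}, with $\C$ as the ground ring, shows that
\[
\cC_R(N_0)\to\cC(N_0)\qquad\text{and}\qquad\cC_R(N_0)\otimes_\C R\to\cC_{R,N}
\]
are homotopy equivalences. Hence $\cC_{R,N}$ is homotopy equivalent to $H(\cF_N)\otimes R$. Tensoring with $\C_1$ proves (i).

Represent $a$ and $a'$ by cocycles in $\cC_R$. The $N''$-component of their product has a class in $H(\cF_{N''})\otimes R$. By Theorem \ref{ThModel}, this class gives the Floer product over $\Lambda$ and the Yoneda product over $\C_1$. Replacing $\omega$ by $t\omega$, $t>0$, only substitutes $T^t$ for $T$ in the Floer product. So the series converges absolutely for all $0<T<1$.\qed

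\section{Quasi-unitary bases}

In this section $T_B$ is quasi-unitary. Fix $c=(L,i,\cL)$; we may assume that $L$ is connected. For the standard facts on nilpotent groups we refer to \cite{CG} and \cite[Chapter II]{Rag}.

\subsection{Polynomial multisections}\label{SecNil}

Let $\Delta\subset\pi_1(L)$ be the kernel of the monodromy of $\Gamma/3\Gamma$. If $\zeta$ is an eigenvalue of the monodromy of an element of $\Delta$, then $(\zeta-1)/3$ is an algebraic integer whose conjugates all have absolute value at most $2/3$. So $\zeta=1$. By Kolchin's theorem, the affine holonomy of $\Delta$ is nilpotent.

We use \cite[Theorem A and \S8]{FGH}. A compact affine manifold with nilpotent affine holonomy has unipotent linear holonomy if and only if it has a parallel volume, and in that case it is a complete affine nilmanifold. Thus the universal cover of $L$ is $\R^n$, and $\Delta$ is a lattice in a unipotent group $U$ of affine transformations acting simply transitively. The orbit map $U\to\R^n$ is polynomial with polynomial inverse.

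Lift $i$ to the graph of $dF$ for a function $F$ on $\R^n$. For $\gamma\in\pi_1(L)$, the function $a_\gamma:=F\circ\gamma-F$ is affine.

\begin{Lm}\label{LmPoly}
There is $h\in C^\infty(L)$ such that $F+h$ is a polynomial.
\end{Lm}

\begin{proof}
The group $\Delta$ acts unipotently on the right on the space spanned by $F$ and the affine functions. By Malcev's theorem this action extends uniquely to a polynomial action $\varphi\mapsto\varphi\cdot g$ of $U$. By uniqueness, it is given by composition on affine functions. Define a polynomial $q$ by $q(g0):=(F\cdot g)(0)$. For $\gamma\in\Delta$,
\[
q(\gamma g0)=((F+a_\gamma)\cdot g)(0)=q(g0)+a_\gamma(g0).
\]
So $h:=q-F$ is $\Delta$-invariant, hence bounded. For any $\gamma\in\pi_1(L)$, the function $h\circ\gamma-h=q\circ\gamma-q-a_\gamma$ is a bounded polynomial, hence a constant. Iterating $\gamma$ shows that the constant is zero.
\end{proof}

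Replace $c$ by $c+dh$. Then on the universal cover of each component of $\tL$, the form $\theta$ is the differential of a polynomial.

\subsection{Non-exact components}

\begin{Pp}\label{PpNonex}
Let $N\subset\tL$ be a non-exact component. Then $\theta$ has no zeros on $N$. If $\cL$ is quasi-unitary, the complex $\cC_{R,N}$ is contractible.
\end{Pp}

\begin{proof}
Set $\Delta_0:=\Delta\cap\pi_1(N)$. The complex of $N$ is a direct summand of the analogous complex of the finite cover $N':=\Delta_0\backslash U$, so we work on $N'$. Write $\theta=dq$ with $q$ a polynomial on $U$.

Let $U_0$ be the Zariski closure of $\Delta_0$. The function $q\circ g-q$ is constant for $g\in\Delta_0$, hence for $g\in U_0$. This constant is a homomorphism $\chi:U_0\to\R$, and $\chi\ne0$ because $N$ is not exact. Choose $X$ in the Lie algebra of $U_0$ with $\chi(\exp X)=1$.

A Malcev basis through this Lie algebra gives a polynomial isomorphism
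\[
U_0\times\R^l\to U,\qquad(g,y)\mapsto g\,s(y),
\]
with polynomial inverse. In these coordinates set $\psi_r(g,y):=(g\exp rX,y)$. This flow commutes with the left action of $U_0$, so it descends to $N'$. Let $w$ be its generator. We have $q\circ\psi_r=q+r$, that is, $\theta(w)=1$. This proves the first assertion.

Lift the flow to the space of primitives and set
\[
K'\alpha:=\int_0^\infty\psi_{-r}^*\,\iota_w\alpha\,dr .
\]
Since $f\circ\psi_r=f+r$, the integral is locally finite on forms with admissible support, and it preserves admissibility. Cartan's formula gives $dK'+K'd=1$. It remains to bound the norms, and we may use a left-invariant frame of $U$ for this.

In this frame the components of $w$, the matrix of $d\psi_r$, and all their derivatives are $U_0$-invariant polynomials. So they are polynomials in $(r,y)$.

Next, an element of $\Delta$ of word length $j$ can be written $\gamma_1^{m_1}\cdots\gamma_n^{m_n}$ in a fixed Malcev basis, with exponents bounded by a polynomial in $j$. The powers of the monodromy of each $\gamma_i$ grow polynomially, because $\cL$ is quasi-unitary. So parallel transport in $\cL$ is polynomially bounded in the length of the path. Along our flow it is therefore polynomially bounded in $(r,y)$.

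Finally, in the left-invariant metric $|\theta|^2$ is a polynomial in $y$. It tends to infinity with $y$, since $|\theta|$ is proper on $N'$. By the Tarski--Seidenberg theorem, $|y|\le C\wt^A$ for some $C,A$. The flow preserves $y$. Altogether, for every $m$ there are $C_m$ and $m'$ such that
\[
\|\psi_{-r}^*\iota_w\alpha\|_{1,m}\le C_m(1+r)^{m'}e^{-2\pi r}\|\alpha\|_{1,m'}\qquad(r\ge0).
\]
Integrating in $r$ shows that $K'$ preserves $\cC_R$.
\end{proof}

\subsection{Proof of Theorem \ref{ThQU}}

The local systems $\cL_{ij}$ are quasi-unitary, and $\cC_R(c_{ij})$ is unchanged by adding $dh$. So Proposition \ref{PpNonex} applies to $c_{ij}$. By change of scalars, $CF_N$ and $\DR_N$ are acyclic for non-exact $N$. Only finitely many components contribute to cohomology, so Theorem \ref{ThExact}(i) gives the rest of (i).

By Section \ref{SecExact}, $\cC_R(c_{ij})$ is now homotopy equivalent to $H(\cF(c_i,c_j))\otimes R$. Homotopy transfer gives a minimal $A_\infty$-structure over $R$ on these modules. It also gives an $A_\infty$-functor to $\cC_R$ whose linear terms are homotopy equivalences. They remain so after tensoring with $\Lambda$ or $\C_1$. Hence (ii) follows from Theorem \ref{ThModel}.

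For (iii), take $h$ from Lemma \ref{LmPoly}. On the union of the non-exact components, $|\theta|$ is proper and has no zeros, so it is bounded away from zero. A small generic change of $h$ preserves this and achieves transversality.\qed

\section{Counterexamples}

\subsection{Proof of Theorem \ref{ThSharp}(i)}

Let $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ and $\zeta=(3+\sqrt5)/2$. Let $B$ be the quotient of $(\R^2/\Z^2)\times\R$ by $(x,z)\mapsto(Ax,z+1)$, with $\Gamma$ spanned by $dx_1,dx_2,dz$. Let $c$ be the graph of $\kappa\,dz$, where $2\pi\kappa=\log\zeta$. Since $0<\kappa<1$, it is disjoint from $0_M$.

One component $N\subset\tL$ is a copy of $B$ with $\theta=\kappa\,dz$. Choose a linear function $w\ne0$ on $\R^2$ with $w\circ A=\zeta w$. The form $\zeta^{-z}dw$ descends to $B$ and is killed by $d+2\pi\theta$. It is not a coboundary, because its restriction to the torus $z=0$ has non-zero periods. So $H^1(\DR_N)\ne0$. For $n>3$, multiply $B$ by a flat torus.\qed

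\begin{Rem}
Here $M\dl$ is a Nakamura manifold. It is known that the Dolbeault cohomology of such manifolds depends on the lattice; see \cite{Ka}.
\end{Rem}

\subsection{Two lemmas}

Assume the hypotheses of Theorem \ref{ThSharp}(ii). The first lemma uses the radiance obstruction in the manner of \cite{GH}.

\begin{Lm}\label{LmChar}
There are a connected finite cover $B'\to B$ and a non-unitary local system $\chi$ of rank one on $B'$ with $H^1(B',\chi)\ne0$.
\end{Lm}

\begin{proof}
The monodromy group of $T_B$ has no non-abelian free subgroups, so it is virtually solvable by the Tits alternative. By the Lie--Kolchin theorem, there is an oriented finite cover $B'$ on which $V:=T_{B'}\otimes\C$ has a filtration with factors of rank one.

Suppose $H^1(B',\chi)=0$ for all non-unitary $\chi$. Then there are no non-trivial extensions between unitary and non-unitary factors. So $V=V_0\oplus V_1$, where the factors of $V_0$ are unitary and those of $V_1$ are not. Moreover $H^1(B',V_1)=0$, and $V_1\ne0$ because $T_B$ is not quasi-unitary.

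The identity of $T_{B'}$ is a $V$-valued $1$-form, closed because the connection is symmetric. Its class lies in $H^1(B',V_0)$. Since $V_0$ has rank less than $n$, the $n$-th exterior power of this class in $H^n(B',\bigwedge^nV)=\C$ vanishes. But that power is represented by a parallel volume form, a contradiction.
\end{proof}

The second lemma is an instance of the relation between jump loci and the Bieri--Neumann--Strebel invariant (cf.\ \cite{PaS}).

\begin{Lm}\label{LmVan}
Let $\cL$ be a local system of rank one on $B'$, and let $\alpha$ be a real closed $1$-form that is not exact. For all large $t$, the complex of $\cL$-valued forms with differential $d+2\pi t\alpha$ has $H^1=0$.
\end{Lm}

\begin{proof}
Set $G:=\pi_1(B')$. Let $u$ be the monodromy of $\cL$, and let $a:G\to\R$ be the period map of $\alpha$. Let $\Bbbk$ be the fraction field of the ring of finite sums $\sum b_jT^{r_j}$, and let $G$ act on $\Bbbk$ by $\varrho(g):=u(g)T^{a(g)}$. For large $t$, the substitution $T=e^{-2\pi t}$ does not change the ranks of the cellular differentials. So it suffices to prove that $H^1(G,\Bbbk)=0$.

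The group $G$ is finitely presented and has no non-abelian free subgroups. By \cite[Theorem C]{BNS}, for one choice of sign there is a finite set $S\subset[G,G]$ such that $[G,G]$ is generated by the elements $gsg^{-1}$ with $s\in S$ and $\pm a(g)\ge0$. For either sign, $\Bbbk$ has a valuation taking $\varrho(g)$ to $\pm a(g)$.

A cocycle $\varphi:G\to\Bbbk$ is additive on $[G,G]$, and $\varphi(gsg^{-1})=\varrho(g)\varphi(s)$ for $s\in[G,G]$. So one of the two valuations is bounded below on $\varphi([G,G])$. This set is stable under $\varrho(G)$, hence is zero. Choose $g_0$ with $a(g_0)\ne0$. The equality $\varphi(gg_0)=\varphi(g_0g)$ gives
\[
\varphi(g)=(\varrho(g)-1)\,\frac{\varphi(g_0)}{\varrho(g_0)-1},
\]
so $\varphi$ is a coboundary.
\end{proof}

\subsection{Proof of Theorem \ref{ThSharp}(ii)}

Take $B'$ and $\chi$ from Lemma \ref{LmChar}. Write $\chi$ as a unitary local system $\cL$ with its connection changed by $2\pi\alpha$, where $\alpha$ is real, closed and not exact. Let $c$ be the graph of $\alpha$ over $B'$, with local system $\cL$. Choosing $\alpha$ generically in its class makes $c$ transversal to $0_M$.

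Let $N\subset\tL$ be the copy of $B'$ on which $\theta=\alpha$. Then $H^1(\DR_N)=H^1(B',\chi)\ne0$. By Lemma \ref{LmVan}, $H^1(\DR_{t,N})=0$ for large $t$, so $H^1(CF_N)=0$ by Corollary \ref{CoIneq}. Thus the inequality of that corollary at $t=1$ is strict for $N$. It holds for every other component, and summing over the components finishes the proof.\qed

\end{document}
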